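\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,eucal,tikz-cd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{reptheorem}[1]{\renewcommand{\reptitle}{Theorem~\ref{#1}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\BB}{\mathcal B}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\XX}{\mathcal X}
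\newcommand{\Spc}{\mathcal S}
\newcommand{\I}[1]{\mathsf{#1}}
\newcommand{\Univ}{\mathsf{\Omega}}
\newcommand{\Ubar}{\overline{\mathsf{\Omega}}}
\newcommand{\iFun}{\underline{\mathsf{Fun}}}
\newcommand{\IPSh}{\underline{\mathsf{PSh}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\bi}{\mathrm{bi}}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\colim}{colim}

\title[Cocompletions over an arbitrary base]{Cocompletions and bicompletions of internal higher categories over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martini and Wolf proved that the presheaves on a category internal to an $\infty$-topos form its free cocompletion. We remove the hypothesis that the base is an $\infty$-topos. Over any $\infty$-category with finite limits, the free cocompletion of an internal category consists of the presheaves with values in a canonical enlargement of the universe. No enlargement is needed precisely if Segal objects have universal geometric realisations, and in that case we determine exactly which indexed categories can serve as targets. We deduce this from a theorem that allows limits to be adjoined together with colimits: we construct the free bicompletion for arbitrary classes of internal diagram shapes and characterise it by an internal form of the conditions of Whitman and Joyal.
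\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Motivation}
Let $\BB$ be an $\infty$-topos and $\I C$ a category internal to $\BB$. The main theorem of Martini and Wolf in~\cite[Theorem~7.1.1]{MW} says that the internal presheaf category $\IPSh_\BB(\I C)$ is the free cocompletion of $\I C$. That is, for every cocomplete sheaf of $\infty$-categories $\I E$ on $\BB$, left Kan extension along the Yoneda embedding identifies functors $\I C\to\I E$ with cocontinuous functors $\IPSh_\BB(\I C)\to\I E$.

Internal categories, presheaves and colimits make sense as soon as $\BB$ has finite limits, and many natural bases are not $\infty$-topoi. Motivic spaces do not satisfy descent, condensed $\infty$-groupoids are not presentable, and colimits of animated rings are not universal. It is therefore natural to ask over which bases the theorem holds, what takes its place over the others, and how much of the sheaf condition on $\I E$ it requires. This article answers the three questions. It also extends the theorem from colimits to limits and colimits simultaneously.

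\subsection*{Main results}
Let $\BB$ be an $\infty$-category with finite limits. An \emph{indexed category} is a functor $\BB^\op\to\Cat_\infty$, and an \emph{internal category} is a Segal object in $\BB$. One may equally work with complete Segal objects throughout (Remark~\ref{rem:complete}). An indexed category is \emph{cocomplete} if, over every $A\in\BB$, it admits colimits indexed by the internal categories of $\BB_{/A}$. The universe of $\BB$ is the indexed category $\Univ_\BB=\BB_{/-}$, and we put $\IPSh_\BB(\I C)=\iFun(\I C^\op,\Univ_\BB)$.

A \emph{universal realisation} of a Segal object $I_\bullet$ is a colimit cocone $I_\bullet\to A$ that remains a colimit after every base change $A'\to A$. We call an indexed category $\I E$ \emph{separated} if for all such cocones and all $e,e'\in\I E(A)$ the map
\[
\map_{\I E(A)}(e,e')\longrightarrow\lim_{n\in\Delta}\map_{\I E(I_n)}(e|_{I_n},e'|_{I_n})
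\]
is an equivalence. Internal categories, their presheaf categories, and all sheaves on an $\infty$-topos are separated. Our first result gives necessary and sufficient conditions, both on the base and on the target.

\begin{reptheorem}{thm:main}
For an $\infty$-category $\BB$ with finite limits, the following are equivalent:
\begin{enumerate}
\item every Segal object in $\BB$ has a universal realisation;
\item for every internal category $\I C$, the indexed category $\IPSh_\BB(\I C)$ is cocomplete, and for every separated cocomplete $\I E$ left Kan extension along the Yoneda embedding is an equivalence
\[
h_!\colon\iFun(\I C,\I E)\simeq\iFun^\cc(\IPSh_\BB(\I C),\I E).
\]
\end{enumerate}
In this case, a cocomplete indexed category $\I E$ has the property in~(2) only if it is separated.
\end{reptheorem}

Condition~(1) involves no presentability, descent or cartesian closure. It holds for the three bases mentioned above, for every elementary $1$-topos and for every stable $\infty$-category. The theorem is stronger than that of Martini and Wolf even over $\infty$-groupoids, since a separated cocomplete indexed category need not be a sheaf (Example~\ref{ex:nonsheaf}).

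Condition~(1) fails for some bases, for instance for $\Cat_\infty$. Our second result shows that the universe is the only thing that has to be changed.

\begin{reptheorem}{thm:anybase}
For every $\infty$-category $\BB$ with finite limits there is a canonical full embedding $\Univ_\BB\hookrightarrow\Ubar$ such that, for every internal category $\I C$, the Yoneda embedding exhibits $\iFun(\I C^\op,\Ubar)$ as the free cocompletion of $\I C$ among separated indexed categories. The same holds among all indexed categories, for another canonical choice of $\Ubar$.
\end{reptheorem}

Both results rest on a theorem about categories internal to an $\infty$-topos $\XX$. Fix a modality on $\XX$, and call an $\XX$-category \emph{local} if its mapping groupoids belong to the associated reflective subuniverse. Fix also two small internal classes $\I U$ and $\I V$ of diagram shapes. We say \emph{bicomplete} for $\I U$-cocomplete and $\I V$-complete.

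\begin{reptheorem}{thm:whitman}
Every small local $\XX$-category $\I C$ has a free bicompletion among local $\XX$-categories. A functor $f\colon\I C\to\I D$ into a local bicomplete $\XX$-category exhibits $\I D$ as this bicompletion if and only if $f$ is fully faithful, its values are atomic and generate $\I D$, and $\I D$ is soft.
\end{reptheorem}

Softness expresses the maps from a limit to a colimit as a pushout; see Definition~\ref{def:soft} for both terms. For $\I V=\varnothing$ and the trivial modality, the theorem recovers the free $\I U$-cocompletion of~\cite[Theorem~7.1.13]{MW} and the criterion for detecting it in~\cite[\S~7.2]{MW}.

\subsection*{Passing to presheaves on the base}
An indexed category over $\BB$ is the same as a category internal to $\PSh(\BB)$, so the results of~\cite{MW} apply to it. This does not by itself give Theorem~\ref{thm:main}. The Yoneda embedding of $\BB$ does not preserve realisations, and the cocompletion obtained in this way differs from $\IPSh_\BB(\I C)$ even if $\BB$ is the $\infty$-topos of $\infty$-groupoids (Remark~\ref{rem:notautomatic}). The modality corrects this discrepancy. A coend formula then identifies the cocompletion with an entire presheaf category.

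\subsection*{Other related work}
For internal diagrams in a $1$-category with finite limits we refer to Street~\cite{Street} and Johnstone~\cite[Part~B]{Elephant}, where pullback-stable coequalisers play the role of our universal realisations. General $1$-categorical cocompletion theorems are due to Shulman~\cite{Shulman} and to Arkor and McDermott~\cite{AM}.

The universal property of presheaves on an $\infty$-category is due to Lurie~\cite[Theorem~5.1.5.6]{HTT}; see also Rezk~\cite{RezkFree}. Shah~\cite{Shah} treats presheaf $\infty$-topoi as bases, and Martini and Wolf develop the theory over general $\infty$-topoi further in~\cite{MWPres}. Enriched and $(\infty,2)$-categorical versions appear in~\cite{Heine,AHM}. Higher categories internal to a general base with finite limits have been studied by Rasekh~\cite{Rasekh} and Stenzel~\cite{Stenzel}, and Constantin~\cite{Constantin} proves an internal Yoneda lemma for locally cartesian closed bases. We know of no earlier universal property of internal presheaves in this generality.

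The conditions in Theorem~\ref{thm:whitman} go back to Whitman's work on free lattices~\cite{Whitman}. Joyal~\cite{JoyalA,JoyalB} introduced softness and characterised free bicompletions of ordinary and enriched categories. He has also announced the version for $\infty$-categories~\cite{JoyalTalk}, so the case $\XX=\Spc$ should be attributed to him. Our proof applies the universal property to a glued category. This is a classical technique, of which Day's proof of Whitman's condition~\cite{Day} is an instance.

\section{Background on internal categories}
This section fixes notation and establishes two lemmas. The first concerns local categories, the second the subcategory generated by a functor under limits and colimits.

\subsection{Conventions and notation}
We use the language of~\cite{MW}. Throughout, $\XX$ is an $\infty$-topos with universe $\Univ$, and $\Spc$ is the $\infty$-category of $\infty$-groupoids. An $\XX$-category $\I E$ is identified with a sheaf of $\infty$-categories on $\XX$, and the objects of $\I E(A)$ are its objects \emph{in context} $A$. We write $\pi_A^*$ for base change to $\XX_{/A}$, and we reduce to the context $A=1$ by this base change as in~\cite[\S~2.14]{MW}. The internal hom is $\iFun(-,-)$, and $\Nat(f,g)$ is the $\infty$-groupoid of transformations between two functors.

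An \emph{internal class} $\I U$ is a full subcategory of the $\XX$-category of small $\XX$-categories. A \emph{$\I U$-diagram} in $\I E$ is a functor $\I I\to\pi_A^*\I E$ with $A\in\XX$ and $\I I\in\I U(A)$. We call $\I E$ \emph{$\I U$-cocomplete} if all $\I U$-diagrams have colimits, and a functor \emph{$\I U$-cocontinuous} if it preserves them. The dual terms are used for limits. The following facts will be used freely.
\begin{enumerate}
\item A cocone $d\to\diag x$ in context $A$ is a colimit if and only if for every $A'\to A$ and every $y\in\I E(A')$ the induced map of $\infty$-groupoids
\begin{equation}\label{eq:colimit}
\map(x|_{A'},y)\longrightarrow\map(d|_{A'},\diag y)
\end{equation}
is an equivalence~\cite[Remark~4.1.7]{MW}.
\item In functor $\XX$-categories, equivalences are detected objectwise~\cite[Corollary~4.7.17]{Martini}, and limits and colimits are computed objectwise~\cite[\S~4.3]{MW}. The bifunctor $\map_{\I E}\colon\I E^\op\times\I E\to\Univ$ preserves limits in each variable~\cite[Corollary~4.4.9]{MW}.
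\item Functors $\I K\to\Univ$ correspond to left fibrations over $\I K$. The colimit of such a functor is the groupoidification of the total category. The left adjoint $q_!$ of restriction along a functor $q$ is obtained by composing with $q$ and factoring the result into an initial functor and a left fibration~\cite[Theorem~2.11.2, Propositions~4.4.1 and~3.3.1]{MW}.
\end{enumerate}

\subsection{Local categories}
By a \emph{modality} we mean a factorisation system $(\LL,\RR)$ in $\XX$ that is generated by a small set of maps and for which $\LL$ is stable under base change. The maps in $\RR$ span a reflective subcategory $\I L\subset\Univ$~\cite[Example~3.4.5]{MW}, and we also refer to $\I L$ as the modality. It is complete and cocomplete. Its limits are those of $\Univ$, and its colimits are the reflections of those of $\Univ$~\cite[Proposition~4.2.12]{MW}. The trivial modality is $\I L=\Univ$. Every slice $\XX_{/A}$ inherits the modality $\pi_A^*\I L$.

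\begin{definition}
A possibly large $\XX$-category is \emph{local} if it is locally small and its mapping groupoids, in all contexts, lie in $\I L$.
\end{definition}

\begin{lemma}\label{lem:local}
The $\XX$-category $\I L$ is local, and $G\times-\colon\pi_A^*\I L\to\pi_A^*\I L$ is cocontinuous for every $G\in\I L(A)$. Local categories are stable under opposites, full subcategories, small limits, the functors $\pi_A^*$ and $(\pi_A)_*$, and $\iFun(\I K,-)$ for small $\I K$.
\end{lemma}
\begin{proof}
Since base change preserves $\LL$, dependent products preserve $\RR$. Hence $\map_\Univ(G,H)$, which is the internal hom of a slice of $\XX$, lies in $\I L$ whenever $H$ does. Thus $\I L$ is local, and for $G$ in $\I L$ the adjunction $G\times-\dashv\map_\Univ(G,-)$ of~\cite[Proposition~4.4.10]{MW} restricts to $\I L$.

Stability under opposites, full subcategories and $\pi_A^*$ is clear. Mapping groupoids in a limit, or in $\I E^{\Delta^n}$, are limits of mapping groupoids. Those of $(\pi_A)_*\I D$ are dependent products of mapping groupoids of $\I D$. Finally, $\I K$ is a small colimit of objects $\Delta^n\otimes A$, so $\iFun(\I K,\I E)$ is a small limit of the $\XX$-categories $((\pi_A)_*\pi_A^*\I E)^{\Delta^n}$.
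\end{proof}

\subsection{Generation under limits and colimits}\label{sec:generation}
Let $\I U$ and $\I V$ be small internal classes. Smallness can always be arranged by enlarging the universe, as in~\cite[\S~2.4]{MW}. An $\XX$-category is \emph{bicomplete} if it is $\I U$-cocomplete and $\I V$-complete. A functor is \emph{bicontinuous} if it is $\I U$-cocontinuous and $\I V$-continuous.

Let $f\colon\I C\to\I E$ be a functor, where $\I C$ is small and $\I E$ is locally small and bicomplete. For an ordinal $\alpha$, define $\I E^{(\alpha)}\subset\I E$ recursively as the full subcategory spanned by the following objects, in all contexts:
\begin{enumerate}
\item the objects $f(c)$;
\item the colimits of $\I U$-diagrams with values in $\I E^{(\beta)}$ for some $\beta<\alpha$;
\item the limits of $\I V$-diagrams with values in $\I E^{(\beta)}$ for some $\beta<\alpha$.
\end{enumerate}
These three forms are stable under restriction of the context. Consequently, an object lies in $\I E^{(\alpha)}$ if and only if it has one of these forms on each member of some cover. The next lemma adapts~\cite[Remark~7.1.7]{MW}.

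\begin{lemma}\label{lem:rank}
The sequence $\I E^{(\alpha)}$ is eventually constant, and its final value $\langle f\rangle$ is small. It is the least full subcategory that contains the image of $f$ and is closed under $\I U$-colimits and $\I V$-limits. Moreover, $\pi_A^*\langle f\rangle=\langle\pi_A^*f\rangle$ for every $A\in\XX$.
\end{lemma}
\begin{proof}
Choose a small dense subcategory $\GG\subset\XX$. It suffices to use contexts in $\GG$ in the definition. By induction, $\I E^{(\alpha)}$ is therefore spanned by a small family of objects, and it is small because $\I E$ is locally small.

Choose a regular cardinal $\kappa$ such that $\I I_0$ is $\kappa$-compact for all $\I I$ in $\I U(G)$ or $\I V(G)$ with $G\in\GG$. The core of $\I E^{(\kappa)}$ is the $\kappa$-filtered colimit of the cores of the $\I E^{(\alpha)}$ for $\alpha<\kappa$. Thus every diagram $\I I\to\pi_G^*\I E^{(\kappa)}$ factors through an earlier stage, and $\I E^{(\kappa+1)}=\I E^{(\kappa)}$. Minimality follows by induction on $\alpha$. So does compatibility with $\pi_A^*$, since the description of the objects of $\I E^{(\alpha)}$ in a context $A'$ refers only to contexts over $A'$.
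\end{proof}

We say that $f$ \emph{generates} $\I E$ if $\langle f\rangle=\I E$.

\section{Bicompletion}
In this section we fix a modality $\I L$ and small internal classes $\I U$ and $\I V$. We construct free bicompletions in \S~\ref{sec:existence} and characterise them in \S~\ref{sec:detecting}. In \S~\ref{sec:consequences} we derive some consequences, including the statement about cocompletions that is needed later.

\subsection{The free bicompletion}\label{sec:existence}
We write $\iFun^\bi(\I D,\I E)\subset\iFun(\I D,\I E)$ for the full subcategory whose objects in context $A$ are the bicontinuous functors $\pi_A^*\I D\to\pi_A^*\I E$.

\begin{proposition}\label{prop:existence}
For every small $\XX$-category $\I C$ there is a functor $\iota\colon\I C\to\Lambda=\Lambda^{\I U,\I V}(\I C)$ into a small local bicomplete $\XX$-category such that
\[
\iota^*\colon\iFun^\bi(\Lambda,\I E)\longrightarrow\iFun(\I C,\I E)
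\]
is an equivalence for every local bicomplete $\I E$. The functor $\iota$ generates $\Lambda$, and its formation commutes with every $\pi_A^*$.
\end{proposition}
\begin{proof}
Let $\KK(\XX)$ be the $\infty$-category of small local bicomplete $\XX$-categories and bicontinuous functors. We first show that $\KK(\XX)\to\Cat(\XX)$ has a left adjoint.

Choose a small dense subcategory $\GG\subset\XX$ that is closed under finite limits. For $G\in\GG$ and $\I I\in\I U(G)$, consider the functor
\[
\Phi_{\I I}\colon\Cat(\XX)\longrightarrow\Fun\bigl((\GG_{/G})^\op,\Fun(\Delta^1,\Cat_\infty)\bigr)
\]
that records the local sections of $\diag\colon\pi_G^*\I E\to\iFun(\I I,\pi_G^*\I E)$. It is accessible and preserves limits. Let $\Fun^{\mathrm{LAd}}(\Delta^1,\Cat_\infty)$ be the subcategory whose objects are the functors with a left adjoint and whose morphisms are the squares with invertible mate. This subcategory is presentable and its inclusion is a right adjoint~\cite[Corollary~4.7.4.18]{HA}. By~\cite[Corollary~3.2.11, Propositions~4.1.12 and~4.2.4]{MW}, the preimage of $\Fun((\GG_{/G})^\op,\Fun^{\mathrm{LAd}}(\Delta^1,\Cat_\infty))$ under $\Phi_{\I I}$ consists of the categories with $\I I$-indexed colimits and the functors that preserve them. Limits of shape in $\I V(G)$ are treated dually. Locality says that the accessible, limit-preserving functor $\I E\mapsto(\I E_1\to\I E_0\times\I E_0)$ sends $\I E$ into the accessible localisation $\RR\subset\Fun(\Delta^1,\XX)$.

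Altogether, $\KK(\XX)$ is a small limit of presentable $\infty$-categories along right adjoints. Its projection to $\Cat(\XX)$ is therefore a right adjoint~\cite[Theorem~5.5.3.18]{HTT}. Let $\iota\colon\I C\to\Lambda$ be the unit.

By construction, $\iota^*$ is an equivalence on the cores of global sections if $\I E$ is small. The same follows for large $\I E$: by Lemma~\ref{lem:rank}, any small family of functors from small $\XX$-categories factors through a small full subcategory closed under $\I U$-colimits and $\I V$-limits. A functor into $\I E^{\Delta^1}$ is bicontinuous if and only if its two components are. Replacing $\I E$ by $\I E^{\Delta^1}$ thus shows that $\iota^*$ is an equivalence on global sections.

Next we claim that $\pi_A^*\dashv(\pi_A)_*$ restricts to an adjunction between $\KK(\XX)$ and $\KK(\XX_{/A})$. Both functors preserve local bicomplete categories and bicontinuous functors, by Lemma~\ref{lem:local} and by~\cite[Lemma~7.1.9]{MW} and its dual. The unit $\I E\to\iFun(A,\I E)$ is a precomposition functor, hence bicontinuous. Let $\delta\colon A\to A\times A$ be the diagonal. Under the equivalence $\pi_A^*(\pi_A)_*\simeq(\pr_1)_*\pr_0^*$, the counit is obtained by applying $(\pr_1)_*$ to the unit $\pr_0^*\to\delta_*\delta^*\pr_0^*$. It is therefore bicontinuous too, which proves the claim.

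It follows that $\pi_A^*\iota$ is the unit at $\pi_A^*\I C$ for the adjunction between $\Cat(\XX_{/A})$ and $\KK(\XX_{/A})$. Applying the previous argument in $\XX_{/A}$ shows that $\iota^*$ is an equivalence on sections over $A$.

Finally, $\iota$ extends to a bicontinuous functor $\Lambda\to\langle\iota\rangle$. Its composite with the inclusion into $\Lambda$ is equivalent to the identity, so $\langle\iota\rangle=\Lambda$.
\end{proof}

\subsection{Detecting bicompletions}\label{sec:detecting}
Let $\I D$ be local and bicomplete. For a $\I V$-diagram $x\colon\I J\to\pi_A^*\I D$, the limit cone induces a transformation
\[
\theta_x\colon G_x=\colim_{\I J^\op}\map_{\I D}(x,-)\longrightarrow\map_{\I D}(\lim x,-)
\]
of functors $\pi_A^*\I D\to\pi_A^*\I L$. Here and in the rest of this section, colimits of mapping groupoids are formed in $\I L$.

\begin{definition}\label{def:soft}
An object $c\in\I D(A)$ is \emph{atomic} if, over $A$, the functor $\map_{\I D}(c,-)$ carries $\I U$-colimits to colimits in $\I L$ and the functor $\map_{\I D}(-,c)$ carries $\I V$-limits to colimits in $\I L$.

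We call $\I D$ \emph{soft} if for every $A\in\XX$, every $\I V$-diagram $x\colon\I J\to\pi_A^*\I D$ and every $\I U$-diagram $y\colon\I I\to\pi_A^*\I D$, the square
\begin{equation}\label{eq:soft}
\begin{tikzcd}
\colim_{\I I}\colim_{\I J^\op}\map_{\I D}(x,y)\arrow[r]\arrow[d] & \colim_{\I J^\op}\map_{\I D}(x,\colim y)\arrow[d]\\
\colim_{\I I}\map_{\I D}(\lim x,y)\arrow[r] & \map_{\I D}(\lim x,\colim y)
\end{tikzcd}
\end{equation}
is a pushout in $\I L(A)$. The vertical maps are induced by $\theta_x$ and the horizontal maps by the colimit cocone of $y$.
\end{definition}

\begin{theorem}\label{thm:whitman}
Let $\I C$ be small and local, let $\I D$ be local and bicomplete, and let $\bar f\colon\Lambda^{\I U,\I V}(\I C)\to\I D$ be the bicontinuous extension of a functor $f\colon\I C\to\I D$. Then $\bar f$ is an equivalence if and only if
\begin{enumerate}
\item $f$ is fully faithful;
\item $f(c)$ is atomic for every object $c$ of $\I C$, in any context;
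\item $\I D$ is soft;
\item $f$ generates $\I D$.
\end{enumerate}
Conditions (1)--(3) alone imply that $\bar f$ is fully faithful.
\end{theorem}

The proof applies the universal property of $\Lambda=\Lambda^{\I U,\I V}(\I C)$ to two auxiliary categories. The first controls transformations between functors that preserve only half of the structure.

\begin{lemma}\label{lem:inserter}
Let $\I E$ be local and bicomplete, let $F\colon\Lambda\to\I E$ be $\I U$-cocontinuous and let $K\colon\Lambda\to\I E$ be $\I V$-continuous. Then restriction $\Nat(F,K)\to\Nat(F\iota,K\iota)$ is an equivalence.
\end{lemma}
\begin{proof}
Let $p\colon\I N\to\Lambda$ be the pullback of $\I E^{\Delta^1}\to\I E\times\I E$ along $(F,K)$. The $\XX$-category $\I N$ is local by Lemma~\ref{lem:local}. Its objects are pairs $(x,\xi\colon Fx\to Kx)$, and the $\infty$-groupoid of maps $(x,\xi)\to(y,\eta)$ is the equaliser of the two evident maps $\map(x,y)\rightrightarrows\map(Fx,Ky)$. Diagrams in $\I N$ and the maps between them have the same description.

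Let $(d,\alpha)$ be a $\I U$-diagram in $\I N$, and let $u\colon d\to\diag x$ be a colimit cocone in $\Lambda$. As $Fu$ is a colimit cocone, there is a map $\xi\colon Fx\to Kx$ with $\diag(\xi)\circ Fu\simeq Ku\circ\alpha$. This lifts $u$ to a cocone $(d,\alpha)\to\diag(x,\xi)$. For an object $(y,\eta)$, the map~\eqref{eq:colimit} is induced on equalisers by the equivalences
\[
\map(x,y)\simeq\map(d,\diag y),\qquad\map(Fx,Ky)\simeq\map(Fd,\diag Ky).
\]
So $\I N$ has $\I U$-colimits and $p$ preserves them. The dual argument, using the continuity of $K$, applies to $\I V$-limits.

Since $p$ is also conservative, every section of $p$ is bicontinuous. Proposition~\ref{prop:existence}, applied to $\I N$ and to $\Lambda$, therefore identifies the sections of $p$ with the lifts of $\iota$ along $p$. These two $\infty$-groupoids are $\Nat(F,K)$ and $\Nat(F\iota,K\iota)$.
\end{proof}

For the second construction, let $G\colon\Lambda\to\I L$ be an arbitrary functor. Let $\I{Gl}(G)=\Lambda\times_{\I L}\I L^{\Delta^1}$ be the local $\XX$-category of pairs $(x,Gx\to S)$. A section of the projection $\I{Gl}(G)\to\Lambda$ is a functor $H\colon\Lambda\to\I L$ together with a transformation $G\to H$.

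\begin{lemma}\label{lem:gluing}
The $\XX$-category $\I{Gl}(G)$ is bicomplete and its projection to $\Lambda$ is bicontinuous. The section given by $G\to H$ is $\I V$-continuous if and only if $H$ is. It is $\I U$-cocontinuous if and only if
\[
G(\colim d)\sqcup_{\colim Gd}\colim Hd\longrightarrow H(\colim d)
\]
is an equivalence for every $\I U$-diagram $d$ in $\Lambda$.
\end{lemma}
\begin{proof}
The $\infty$-groupoid of maps from $(x,Gx\to S)$ to $(y,Gy\to T)$ is
\[
\map(x,y)\times_{\map(Gx,T)}\map(S,T),
\]
and the same formula holds for diagrams. It shows directly that a $\I V$-diagram $(e,Ge\to T)$ has the limit $(\lim e,G(\lim e)\to\lim T)$.

Given a $\I U$-diagram $(d,Gd\to S)$, put $x=\colim d$ and $S'=Gx\sqcup_{\colim Gd}\colim S$. This construction commutes with restriction of the context. For every object $(y,Gy\to T)$, the evident cocone with vertex $(x,Gx\to S')$ induces equivalences
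\begin{align*}
\map(x,y)\times_{\map(Gx,T)}\map(S',T)
&\simeq\map(x,y)\times_{\map(\colim Gd,T)}\map(\colim S,T)\\
&\simeq\map(d,\diag y)\times_{\map(Gd,\diag T)}\map(S,\diag T).
\end{align*}
It is therefore a colimit cocone. All assertions follow from these two formulas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:whitman}]
We first check that $\iota\colon\I C\to\Lambda$ satisfies the four conditions. Condition~(4) is part of Proposition~\ref{prop:existence}. Since $\Lambda$ commutes with base change, we may assume that the object $c$ and the diagram $x$ below have context $1$.

Let $H\colon\Lambda\to\I L$ be the bicontinuous extension of $\map_{\I C}(c,-)$. The identity of $c$ determines a transformation $u\colon\map_\Lambda(\iota c,-)\to H$. For every $\I V$-continuous $K\colon\Lambda\to\I L$, precomposition with $u$ is the composite
\[
\Nat(H,K)\simeq\Nat(\map_{\I C}(c,-),K\iota)\simeq\map_\XX(1,K\iota c)\simeq\Nat(\map_\Lambda(\iota c,-),K)
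\]
of the equivalences given by Lemma~\ref{lem:inserter} and Yoneda's lemma. The source and target of $u$ are both $\I V$-continuous, so $u$ is an equivalence. In particular, $\map_\Lambda(\iota c,-)$ is $\I U$-cocontinuous. The same argument for $\iota^\op$, with the roles of limits and colimits exchanged, completes the proof of~(2). By Yoneda's lemma, the composite
\[
\map_{\I C}(c,-)\longrightarrow\map_\Lambda(\iota c,\iota-)\xrightarrow{\ u\iota\ }H\iota\simeq\map_{\I C}(c,-)
\]
is the identity. This proves~(1).

For~(3), let $x$ be a $\I V$-diagram and put $G=G_x$. The functor $c\mapsto(\iota c,\id_{G\iota c})$ extends to a bicontinuous functor $\sigma\colon\Lambda\to\I{Gl}(G)$. By uniqueness of extensions, $\sigma$ is a section of the projection. It thus corresponds to a transformation $G\to H$ that is invertible on $\I C$, and $H$ is $\I V$-continuous by Lemma~\ref{lem:gluing}.

Let $G\to K$ be any transformation with $K$ being $\I V$-continuous, and let $\tau$ be the associated $\I V$-continuous section. Apply Lemma~\ref{lem:inserter} to the pairs $(\sigma,\tau)$ and $(\id_\Lambda,\id_\Lambda)$, and take fibres over the identity. This identifies the transformations $H\to K$ under $G$ with the transformations $H\iota\to K\iota$ under $G\iota$. The latter form a contractible $\infty$-groupoid. Hence $H$ is initial among the $\I V$-continuous functors under $G$.

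The transformation $\theta_x$ has the same universal property. Indeed, its target is $\I V$-continuous, and by Yoneda's lemma $\Nat(\theta_x,K)$ is the map on global sections induced by the equivalence $K(\lim x)\to\lim Kx$. Therefore $G\to H$ is equivalent to $\theta_x$. By Lemma~\ref{lem:gluing}, the $\I U$-cocontinuity of $\sigma$ now says that all squares~\eqref{eq:soft} are pushouts.

Conversely, suppose that $f$ satisfies (1)--(3). We show that
\[
\varphi_{a,b}\colon\map_\Lambda(a,b)\longrightarrow\map_{\I D}(\bar fa,\bar fb)
\]
is an equivalence for all $a$ in $\Lambda^{(\alpha)}$ and $b$ in $\Lambda^{(\beta)}$, in any context. We use induction on $(\alpha,\beta)$ in the lexicographic order. The claim can be checked on a cover, so we may assume that each of $a$ and $b$ has one of the three forms in \S~\ref{sec:generation}. Recall that $\bar f$ preserves the limits and colimits that occur there.
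\begin{itemize}
\item If $a$ is a colimit or $b$ is a limit, then $\varphi_{a,b}$ is a limit of maps covered by the induction hypothesis.
\item If $a$ and $b$ both come from $\I C$, the claim holds because $\iota$ and $f$ are fully faithful.
\item If $a$ comes from $\I C$ and $b$ is a colimit, or if $a$ is a limit and $b$ comes from $\I C$, then condition~(2) for $\iota$ and $f$ exhibits $\varphi_{a,b}$ as a colimit of maps covered by the induction hypothesis.
\item If $a=\lim x$ and $b=\colim y$, then $\bar f$ induces a map from the square~\eqref{eq:soft} in $\Lambda$ to the corresponding square in $\I D$. Both are pushouts, and the induction hypothesis applies at the three corners other than $\varphi_{a,b}$.
\end{itemize}
Since $\iota$ generates $\Lambda$, the functor $\bar f$ is fully faithful. Its essential image then contains that of $f$ and is closed under $\I U$-colimits and $\I V$-limits. Under condition~(4), it is all of $\I D$.
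\end{proof}

\subsection{Comparison with cocompletions}\label{sec:consequences}
Adjoining further limits or colimits does not change the maps between the objects already constructed.

\begin{corollary}
If $\I C$ is small and local, and if $\I U\subset\I U'$ and $\I V\subset\I V'$ are small internal classes, then $\Lambda^{\I U,\I V}(\I C)\to\Lambda^{\I U',\I V'}(\I C)$ is fully faithful.
\end{corollary}
\begin{proof}
Conditions (1)--(3) of Theorem~\ref{thm:whitman} for $(\I U',\I V')$ imply the same conditions for $(\I U,\I V)$.
\end{proof}

For $\I V=\varnothing$ we obtain an explicit model. In the case of the trivial modality, the following statement is~\cite[Theorem~7.1.13]{MW}.

\begin{corollary}\label{cor:cocompletion}
Let $\I C$ be small and local, let $\I P\subset\iFun(\I C^\op,\I L)$ be the closure of the representables under $\I U$-colimits, and let $h\colon\I C\to\I P$ be the Yoneda embedding. For every local $\I U$-cocomplete $\I E$, left Kan extension along $h$ exists and identifies $\iFun(\I C,\I E)$ with the full subcategory of $\I U$-cocontinuous functors in $\iFun(\I P,\I E)$.
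\end{corollary}
\begin{proof}
Take $\I V=\varnothing$, so that softness and $\I V$-continuity are vacuous. The functor $h$ is fully faithful and generates $\I P$. Its values are atomic because $\map_{\I P}(hc,-)$ is evaluation at $c$. By Theorem~\ref{thm:whitman}, we have $\I P\simeq\Lambda^{\I U,\varnothing}(\I C)$.

Now let $F\colon\I P\to\I E$ be $\I U$-cocontinuous. Lemma~\ref{lem:inserter} gives $\Nat(F,K)\simeq\Nat(Fh,Kh)$ for every functor $K$, and likewise in every context. Hence $F$ is the left Kan extension of $Fh$.
\end{proof}

\section{Presheaves over an arbitrary base}
From now on $\BB$ is an $\infty$-category with finite limits. We work in a universe in which $\BB$ is small, and we put $\XX=\PSh(\BB)$. After setting up internal categories in \S~\ref{sec:internal}, we compute their free cocompletions in \S~\ref{sec:anybase}. In \S~\ref{sec:separated} we introduce the modality whose local categories are the separated ones. The main theorem is proved in \S~\ref{sec:main}, and \S~\ref{sec:examples} contains examples.

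\subsection{Internal and indexed categories}\label{sec:internal}
An \emph{indexed category} is an $\XX$-category, that is, a functor $\BB^\op\to\Cat_\infty$. Every object of $\XX$ is covered by representables, so it will suffice to consider contexts $A\in\BB$. Passing to such a context amounts to replacing $\BB$ by $\BB_{/A}$. We have $\Univ(A)=\PSh(\BB_{/A})$, and the representable presheaves span the full subcategory $\Univ_\BB\subset\Univ$ with $\Univ_\BB(A)=\BB_{/A}$.

A Segal object $I_\bullet$ in $\BB$ determines an indexed category $\I I$, whose value at $A$ is the completion of the Segal space $\map_\BB(A,I_\bullet)$. The completion map $I_\bullet\to\I I$ is characterised by being sectionwise fully faithful and surjective on equivalence classes of objects~\cite[\S\S~7 and~14]{RezkCSS}. We call $\I I$ an \emph{internal category}. Its mapping groupoids lie in $\Univ_\BB$, as they are pullbacks of $I_1\to I_0\times I_0$. Its groupoidification is the colimit $|I|_\XX$ of $I_\bullet$ in $\XX$. Opposites and finite products of internal categories are internal.

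The internal categories of the slices $\BB_{/A}$ span a small internal class $\I{Int}$. In this section, \emph{cocomplete} and \emph{cocontinuous} mean $\I{Int}$-cocomplete and $\I{Int}$-cocontinuous, and $\iFun^\cc$ denotes the indexed category of cocontinuous functors.

\begin{lemma}\label{lem:elements}
Let $\I I$ be an internal category and $d\colon\I I\to\Univ_\BB$ a functor. The total category $\int d$ of the associated left fibration is internal. It is presented by the Segal object $J(d)_\bullet=I_\bullet\times_{\I I}\int d$.
\end{lemma}
\begin{proof}
The simplicial object $J(d)_\bullet$ in $\XX$ is a pullback of Segal objects, hence a Segal object. The presheaf $J(d)_0$ is the value of $d$ at the object $I_0\to\I I$, so it is representable. Since $\int d\to\I I$ is a left fibration, $J(d)_n\simeq J(d)_0\times_{I_0}I_n$ is representable as well. The map $J(d)_\bullet\to\int d$ is a base change of $I_\bullet\to\I I$. It is therefore fully faithful and a cover on objects, so it is a completion map.
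\end{proof}

\subsection{The free cocompletion}\label{sec:anybase}
Let $\I L$ be any modality on $\XX$ with $\Univ_\BB\subset\I L$. Then all internal categories are local. We write $\Ubar_{\I L}\subset\I L$ for the closure of the final object under $\I{Int}$-colimits. It contains $\Univ_\BB$, because $Z\in\BB_{/A}$ is the colimit of the constant diagram with value $1$ indexed by the constant Segal object $Z$.

\begin{theorem}\label{thm:anybase}
For every internal category $\I C$, the indexed category $\iFun(\I C^\op,\Ubar_{\I L})$ is local and cocomplete. For every local cocomplete indexed category $\I E$, left Kan extension along the Yoneda embedding is an equivalence
\[
h_!\colon\iFun(\I C,\I E)\simeq\iFun^\cc\bigl(\iFun(\I C^\op,\Ubar_{\I L}),\I E\bigr).
\]
\end{theorem}

The two cases stated in the introduction are the modality $\I{Sep}$ of \S~\ref{sec:separated} and the trivial modality.

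The category of elements of a presheaf with values in $\Ubar_{\I L}$ need not be internal, so the co-Yoneda lemma does not apply directly. We use instead the internal form of the usual coend formula, whose shape depends only on $\I C$.

\begin{lemma}\label{lem:coend}
Let $\I C$ be a small $\XX$-category, put $\I T=\Tw(\I C)^\op$, and let $(s,t)\colon\I T\to\I C\times\I C^\op$ be the projection. Every presheaf $F\colon\I C^\op\to\Univ$ is the colimit in $\iFun(\I C^\op,\Univ)$ of the $\I T$-indexed diagram $Ft\times hs$, which sends $c\to c'$ to $F(c')\times h(c)$.
\end{lemma}
\begin{proof}
Let $p\colon\I D\to\I C$ be the right fibration classified by $F$, and let $q\colon\Tw(\I D)^\op\to\I T$ be the induced functor. We have $\I D_m\simeq\I C_m\times_{\I C_0}\I D_0$ via the last vertex, and the inclusion $[n]\to[n]^\op\star[n]$ preserves last vertices. Hence $\Tw(\I D)\simeq\Tw(\I C)\times_{\I C}\I D$. In other words, $q$ is the left fibration classified by $Ft$.

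The projection $\Tw(\I D)^\op\to\I D$ is final~\cite[Remark~6.1.4]{MW}, and its composite with $p$ is $sq$. By the co-Yoneda lemma and the invariance of colimits under final functors~\cite[Propositions~6.1.1 and~4.6.1]{MW}, we obtain
\[
F\simeq\colim hp\simeq\colim q^*(hs)\simeq\colim q_!q^*(hs).
\]
Regard $\I T$-indexed diagrams of presheaves as left fibrations over $\I T\times\I C^\op$. Then $q^*$ is pullback along the left fibration $q\times\id$, and $q_!$ is composition with it. Thus $q_!q^*$ is the product with $Ft$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anybase}]
Let $\I P\subset\iFun(\I C^\op,\I L)$ be the closure of the representables under $\I{Int}$-colimits. By Corollary~\ref{cor:cocompletion}, it suffices to show $\I P=\iFun(\I C^\op,\Ubar_{\I L})$. The right-hand side contains the representables. It is closed under $\I{Int}$-colimits because these are computed objectwise. It therefore contains $\I P$.

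For the reverse inclusion, let $F$ be a presheaf with values in $\Ubar_{\I L}$. By Lemma~\ref{lem:rank} we may assume that it has context $1$. The shape $\I T=\Tw(\I C)^\op$ is internal, by Lemma~\ref{lem:elements} applied to $\map_{\I C}\colon\I C^\op\times\I C\to\Univ_\BB$. The colimit cocone in Lemma~\ref{lem:coend} lies in the full subcategory $\iFun(\I C^\op,\I L)$, so it is also a colimit there. It thus suffices to show that $G\times h(c)\in\I P(A)$ for all $A\in\BB$, $c\in\I C(A)$ and $G\in\Ubar_{\I L}(A)$.

Again we may assume $A=1$. The functor $-\times h(c)\colon\I L\to\iFun(\I C^\op,\I L)$ preserves colimits, since it does so objectwise by Lemma~\ref{lem:local}. The preimage of $\I P$ under this functor contains the final object and is closed under $\I{Int}$-colimits. Hence it contains $\Ubar_{\I L}$.
\end{proof}

\subsection{Separated indexed categories}\label{sec:separated}
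Let $W$ be the set of maps $|I|_\XX\to A$ in $\XX$ that are induced by universal realisations $I_\bullet\to A$ of Segal objects in $\BB$. Let $(\LL,\RR)$ be the factorisation system generated by $W$.

\begin{lemma}\label{lem:sep}
The factorisation system $(\LL,\RR)$ is a modality. Its subuniverse $\I{Sep}$ contains $\Univ_\BB$, and its local categories are the separated indexed categories. For every internal category $\I C$, both $\I C$ and $\IPSh_\BB(\I C)$ are separated.
\end{lemma}
\begin{proof}
By the definition of universality, $W$ is stable under base change along maps in $\BB$. Colimits in $\XX$ are universal, so an arbitrary base change of a map in $W$ is a colimit of maps in $W$, and hence lies in $\LL$. For the same reason, the maps all of whose base changes lie in $\LL$ form a saturated class. This class contains $W$ and therefore equals $\LL$.

A map in $\BB$ is right orthogonal to $|I|_\XX\to A$ because $A$ is the colimit of $I_\bullet$ in $\BB$. Thus $\Univ_\BB\subset\I{Sep}$, and internal categories are local. The map $\I E_1\to\I E_0\times\I E_0$ is right orthogonal to $|I|_\XX\to A$ precisely if
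\[
\map_{\I E(A)}(e,e')\longrightarrow\lim_{n\in\Delta}\map_{\I E(I_n)}(e|_{I_n},e'|_{I_n})
\]
is an equivalence for all $e,e'\in\I E(A)$. This identifies the local categories with the separated ones. For $\I E=\Univ_\BB$ the condition holds because every $Z\in\BB_{/A}$ is the colimit of $Z\times_AI_\bullet$. Lemma~\ref{lem:local} then shows that $\IPSh_\BB(\I C)$ is separated.
\end{proof}

We can now decide when $\Univ_\BB$ has colimits of a given class of shapes.

\begin{proposition}\label{prop:criterion}
For an internal class $\I U\subset\I{Int}$, the following are equivalent:
\begin{enumerate}
\item $\Univ_\BB$ is $\I U$-cocomplete;
\item for every $\I U$-diagram $d$ in $\Univ_\BB$ with context in $\BB$, the Segal object $J(d)_\bullet$ has a universal realisation;
\item $\Univ_\BB$ is closed under $\I U$-colimits in $\I{Sep}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $d\colon\I I\to\pi_A^*\Univ_\BB$ be a $\I U$-diagram with $A\in\BB$, and put $J=J(d)$. The colimit of $d$ in $\Univ$ is $|J|_\XX\to A$. Hence, for $A'\to A$ in $\BB$ and $Y\in\BB_{/A'}$, we have
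\[
\map(d|_{A'},\diag Y)\simeq\lim_{n\in\Delta}\map_{\BB_{/A'}}(A'\times_AJ_n,Y).
\]
By~\eqref{eq:colimit}, a colimit of $d$ in $\Univ_\BB$ is thus the same as a colimit of $J_\bullet$ in $\BB_{/A}$ that is stable under base change along all maps $A'\to A$.

Assume~(1), and let $R\in\BB_{/A}$ be the colimit of $d$. We must prove stability under base change along all maps into $R$. The colimit cocone gives a map $\int d\to\I I\times_AR$ of left fibrations over $\I I$, which is therefore itself a left fibration. Its fibres are representable because $\BB$ has pullbacks. It thus classifies a $\I U$-diagram $d'$ in $\Univ_\BB$ in context $R$, and $J(d')_\bullet$ is $J_\bullet$ regarded as a Segal object over $R$. By the first paragraph applied to $d'$, the colimit of $J_\bullet$ in $\BB_{/R}$ is stable under every base change $R'\to R$. The forgetful functors from slices of $\BB$ are left adjoints and so preserve colimits. This colimit is therefore $R$ itself, which proves~(2).

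Assume~(2), and let $R$ be the universal realisation of $J_\bullet$. In the factorisation $|J|_\XX\to R\to A$, the first map lies in $W$ and the second in $\RR$. Hence $R$ is the reflection of $|J|_\XX$ into $\I{Sep}(A)$, that is, the colimit of $d$ in $\I{Sep}$. This proves~(3). Finally, (3) implies~(1) because $\Univ_\BB\subset\I{Sep}$ is a full subcategory.
\end{proof}

\begin{corollary}
If $\I U$ satisfies the conditions of Proposition~\ref{prop:criterion} and $\I C$ is an internal category, then the closure of the representables under $\I U$-colimits in $\IPSh_\BB(\I C)$ is the free $\I U$-cocompletion of $\I C$ among separated indexed categories.
\end{corollary}
\begin{proof}
By condition~(3), this closure agrees with the one formed in $\iFun(\I C^\op,\I{Sep})$. Now apply Corollary~\ref{cor:cocompletion}.
\end{proof}

\subsection{The universal property of internal presheaves}\label{sec:main}

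\begin{theorem}\label{thm:main}
For an $\infty$-category $\BB$ with finite limits, the following are equivalent:
\begin{enumerate}
\item every Segal object in $\BB$ has a universal realisation;
\item for every internal category $\I C$, the indexed category $\IPSh_\BB(\I C)$ is cocomplete, and for every separated cocomplete $\I E$ left Kan extension along the Yoneda embedding is an equivalence
\[
h_!\colon\iFun(\I C,\I E)\simeq\iFun^\cc(\IPSh_\BB(\I C),\I E);
\]
\item $\Univ_\BB$ is cocomplete;
\item $\Univ_\BB=\Ubar_{\I{Sep}}$.
\end{enumerate}
If these conditions hold, then the following are equivalent for a cocomplete indexed category $\I E$:
\begin{enumerate}
\item[(a)] $\I E$ is separated;
\item[(b)] restriction $h^*\colon\iFun^\cc(\IPSh_\BB(\I C),\I E)\to\iFun(\I C,\I E)$ is an equivalence for every internal category $\I C$;
\item[(c)] restriction is an equivalence for $\I C=1$.
\end{enumerate}
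\end{theorem}
\begin{proof}
If~(1) holds, then $\Univ_\BB$ is closed under $\I{Int}$-colimits in $\I{Sep}$ by Proposition~\ref{prop:criterion}. Since $\Univ_\BB$ contains the final object and is contained in $\Ubar_{\I{Sep}}$, we get~(4). Theorem~\ref{thm:anybase} and Lemma~\ref{lem:sep} show that (4) implies~(2). Taking $\I C=1$ shows that (2) implies~(3). Every Segal object is of the form $J(d)_\bullet$, with $d$ the constant diagram on the final object. So (3) implies~(1), again by Proposition~\ref{prop:criterion}.

For the second part it remains to show that (c) implies~(a). Let $I_\bullet\to A$ be a universal realisation, regard $\I I$ as an internal category of $\BB_{/A}$, and let $e,e'\in\I E(A)$. Evaluating the equivalence in~(c) at $A$ gives a cocontinuous functor $g\colon\pi_A^*\Univ_\BB\to\pi_A^*\I E$ with $g(1)\simeq e$. By the first paragraph of the proof of Proposition~\ref{prop:criterion}, the identity cocone exhibits $1$ as the colimit of the constant $\I I$-indexed diagram on $1$ in $\pi_A^*\Univ_\BB$. Applying $g$, we find that the identity cocone exhibits $e$ as the colimit of $\diag e$. Therefore
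\[
\map_{\I E(A)}(e,e')\simeq\map(\diag e,\diag e')\simeq\map_{\XX_{/A}}\bigl(|I|_\XX,\map_{\I E}(e,e')\bigr)\simeq\lim_{n\in\Delta}\map_{\I E(I_n)}(e|_{I_n},e'|_{I_n}),
\]
and $\I E$ is separated.
\end{proof}

\begin{remark}[complete Segal objects]\label{rem:complete}
Theorems~\ref{thm:anybase} and~\ref{thm:main} remain true if Segal objects are replaced by complete Segal objects everywhere, including in the definitions of cocompleteness and separatedness. The proofs use only that the class of shapes contains the constant Segal objects and is stable under passage to and from slices, base change, opposites, finite products and the construction $J(d)$. Complete Segal objects have all of these properties.
\end{remark}

\begin{remark}[the case of an $\infty$-topos]
If $\BB$ is an $\infty$-topos, then condition~(1) holds and every sheaf of $\infty$-categories on $\BB$ is separated. Diagrams in a sheaf are unchanged when the indexing Segal object is replaced by its completion in $\BB$~\cite[\S~4.1]{MW}. For sheaves, our notions of cocompleteness and cocontinuity therefore agree with those of Martini and Wolf. Thus Theorem~\ref{thm:main} contains~\cite[Theorem~7.1.1]{MW}.
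\end{remark}

\begin{remark}[separatedness is not automatic]\label{rem:notautomatic}
Consider the cocomplete indexed category $\Ubar_\Univ$ obtained from the trivial modality. In it, the constant $\I I$-indexed diagram on $1$ has the colimit $|I|_\XX$. If $\Ubar_\Univ$ is separated, every map in $W$ must therefore be an equivalence. For $\BB=\Spc$ this fails for the \v Cech nerve of $1\to S^1$, since that map has no section.
\end{remark}

\subsection{Examples}\label{sec:examples}
We conclude by examining condition~(1) of Theorem~\ref{thm:main} for several classes of bases.

\begin{example}
The condition holds if $\BB$ has all geometric realisations and these are universal. This covers every presentable locally cartesian closed $\infty$-category, such as motivic spaces. It also covers condensed $\infty$-groupoids and spectra.

Suppose that $\BB$ has geometric realisations and admits a conservative functor to such an $\infty$-category that preserves pullbacks and realisations. Then realisations in $\BB$ are universal too. Thus the theorem holds over animated rings and over $\mathbb E_n$-algebras in $\infty$-groupoids or in spectra.
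\end{example}

\begin{example}
Every stable $\infty$-category satisfies the condition, even if it lacks general geometric realisations. Let $I_\bullet$ be a Segal object and let $N$ be the cofibre of the split monomorphism $s_0\colon I_0\to I_1$. The Segal condition gives $I_n\simeq I_0\oplus N^{\oplus n}$, where the copies of $N$ come from the $n$ surjections $[n]\to[1]$. Thus $I_\bullet$ is $1$-skeletal, and its realisation is the pushout of $I_0\leftarrow I_1\to I_0$. Base change preserves Segal objects. It also preserves pushout squares, as these are the pullback squares. The realisation is therefore universal.
\end{example}

\begin{proposition}
Suppose that $\BB$ has disjoint and universal finite coproducts. If the conditions of Theorem~\ref{thm:main} hold, then $\BB$ has universal finite colimits. The converse is true if $\BB$ is an $n$-category for some finite $n$, or if it has universal countable coproducts.
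\end{proposition}
\begin{proof}
Let $K$ be the nerve of the category $\bullet\leftarrow\bullet\to\bullet$, and let $d\colon K\to\BB$ be a span. The simplicial object
\[
[n]\longmapsto\bigsqcup_{\sigma\in K_n}d(\sigma(0))
\]
is a Segal object, because finite coproducts are disjoint and universal. By the Bousfield--Kan formula it has the same cocones as $d$, and its formation commutes with base change. A universal realisation of it is therefore a universal pushout of $d$.

Conversely, realisations in an $n$-category are finite colimits~\cite[Lemma~1.3.3.10]{HA}. In general they can be built from countable coproducts and pushouts~\cite[\S~4.4.2]{HTT}. Under either hypothesis they exist and are preserved by base change.
\end{proof}

In particular, the theorem holds over every elementary topos. A presentable $\infty$-category with disjoint universal coproducts satisfies it if and only if it is locally cartesian closed. It fails over $\Cat_\infty$, where the pushout $\Delta^1\sqcup_{\Delta^0}\Delta^1\simeq\Delta^2$ is not stable under base change to the long edge. For double $\infty$-categories, the enlargement of the universe in Theorem~\ref{thm:anybase} is therefore necessary.

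\begin{example}\label{ex:nonsheaf}
Let $\BB=\Spc$, and let $\I E(A)$ be the $\infty$-category of functors from $A$ to spectra that are uniformly bounded below. This is a full subcategory of a cocomplete sheaf, hence separated. A diagram $\I I\to\pi_A^*\I E$ determines an object of $\I E(I_0)$. Its values thus have a common lower bound, which is inherited by its colimit. So $\I E$ is cocomplete, and Theorem~\ref{thm:main} applies to it. It is not a sheaf, since the family of spheres $(\Sigma^{-n}\mathbb S)_{n\in\mathbb N}$ does not belong to $\I E(\mathbb N)$.
\end{example}

\end{document}
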